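\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ring}{\mathcal{R}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\rint}[1]{\mathord{]#1[}}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\hw}{\hat{w}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Weyl}{Weyl}
\DeclareMathOperator{\Chev}{Ch}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
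\setlist{itemsep=0pt, topsep=2pt}

\title{A short proof of the coordinatisation theorem for root graded groups of type \texorpdfstring{$H_3$}{H3} and \texorpdfstring{$H_4$}{H4}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg and Wiedemann proved that every group graded by $H_3$ or $H_4$ is coordinatised by $\ring\times\ring$ for a commutative ring $\ring$, and deduced that it is a folding of a $D_6$- or $E_8$-graded group. Their proof rests on a large computer calculation. We give a short proof of both statements by hand. Each root group is the direct product of two canonical centralisers, and these factors are the root groups of the required $D_6$- or $E_8$-grading. Their commutator relations in an $H_2$-subsystem are read off from an action by $5\times5$ matrices on an abelian subgroup.
\end{abstract}

\section{Introduction}

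A Chevalley group over a commutative ring is generated by root groups which obey commutator relations and are permuted by lifts of reflections. Turning these features into axioms leads to the notion of a group \emph{graded} by a finite root system, and one may ask whether the ring can be recovered from the axioms. For crystallographic root systems of rank at least~$3$, this coordinatisation problem is solved by the work of Shi~\cite{Shi}, Wiedemann~\cite{Wie} and Voronetsky~\cite{Vor}.

The two remaining irreducible types, $H_3$ and $H_4$, were settled by Berg and Wiedemann~\cite{BW}. Their main result is that a root graded group of one of these types, with any prescribed Weyl elements for the simple roots, has a standard coordinatisation by $\ring\times\ring$ for some commutative ring $\ring$. They deduce that the grading is the folding of a grading of type $D_6$ or $E_8$. In this paper we give a new proof of both results, with no additional hypotheses (Theorems~\ref{thm:coord} and~\ref{thm:unfold}).

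The proof in \cite{BW}, which is the only earlier one known to us, introduces coordinates first. It determines how squares of Weyl elements act, parametrises the root groups with the help of computed sign tables, and then applies the blueprint technique: a computer follows a cycle of $62$ braid moves and returns $15$ identities which fill twenty pages. From these, $35$ shorter identities are extracted, and they eventually yield the splitting of the coordinate ring.

We split the root groups first and introduce coordinates last. In a root group $U_\alpha$, let $L_\alpha$ be the centraliser of a root group at angle $72^\circ$, and let $S_\alpha$ be the centraliser of a group $L_\beta$ at angle $120^\circ$. A few commutator arguments, which all take place in one configuration consisting of an $H_2$-subsystem and one further root $p$, show that $U_\alpha=S_\alpha\times L_\alpha$. The orbit of $p$ under the Weyl group of this subsystem is a regular pentagon $P$. The groups $S_\alpha$ and $L_\alpha$ of the subsystem act faithfully on $\prod_{q\in P}L_q$ by elementary $5\times5$ matrices, the former along the sides of $P$ and the latter along its diagonals. Hence they satisfy the commutator relations of type $A_4$, and the grading unfolds. Signs enter only afterwards, in the simply-laced setting, where they are easy to control. We use no computer, and we quote only textbook facts on groups, finite reflection groups and Chevalley groups.

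Several ingredients are not new. The folding of root systems is classical \cite{MP,Mue}. The lemmas in Section~\ref{sec:rgg} are standard in the theory of Moufang polygons and root gradings \cite{TW,Wie}, and the use of centralisers of root groups goes back to Tits' work on the non-existence of Moufang pentagons~\cite{Tits76}. M\"uhlherr and Weiss~\cite{MW} unfold Tits pentagons to type $A_4$ under a thickness condition. The group $L_\alpha$ appears in coordinates as the ideal $\mathcal S_2$ of \cite[Section~9]{BW}. Letting a Levi subgroup act on a layer of a unipotent radical is a familiar device for algebraic groups~\cite{ABS}. Finally, the coordinatisation of simply-laced gradings is due to Shi and Wiedemann. We include a proof, which condenses the parametrisation argument of \cite[Chapters~4 and~5]{Wie}, so that nothing is left to a citation.

Sections~\ref{sec:prelim} and~\ref{sec:rgg} contain the little that we need about root systems and root gradings. Foldings and standard coordinatisations are defined in Section~\ref{sec:fold}. The new argument occupies Section~\ref{sec:split}, where the root groups are split, and Section~\ref{sec:unfold}, where the grading is unfolded. The ring is constructed in Section~\ref{sec:coord}.

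\section{Preliminaries}\label{sec:prelim}

\begin{convention}\label{conv}
Rings are associative and unital. In a group, we write $g^h\coloneqq h^{-1}gh$ and $[g,h]\coloneqq g^{-1}h^{-1}gh$, so that
\[ g^h=g[g,h]=[h,g^{-1}]g,\quad [gg',h]=[g,h]^{g'}[g',h],\quad [g,hh']=[g,h'][g,h]^{h'}. \]
We also use the \emph{three subgroups lemma}: if $[A,B]$ centralises $C$ and $[B,C]$ centralises $A$, then $[C,A]$ centralises $B$.
\end{convention}

\begin{notation}
In this section and the next, $\Phi$ is one of the root systems $H_3$, $H_4$, $D_6$, $E_8$, scaled so that $\alpha\cdot\alpha=2$ for all roots. The reflection along $\alpha$ is $\sigma_\alpha\colon v\mapsto v-(v\cdot\alpha)\alpha$, and $\Weyl(\Phi)$ acts from the right. We put $\tau\coloneqq(1+\sqrt5)/2$, so that $\tau^2=\tau+1$. The angles $36^\circ$, $60^\circ$, $72^\circ$ correspond to the inner products $\tau$, $1$, $\tau^{-1}$, and the angles $144^\circ$, $120^\circ$, $108^\circ$ to their negatives. The simple roots of $H_3$ are $\rho_1,\rho_2,\rho_3$ and those of $H_4$ are $\rho_0,\dots,\rho_3$, where $\rho_0\cdot\rho_1=\rho_1\cdot\rho_2=-1$, $\rho_2\cdot\rho_3=-\tau$ and the other pairs are orthogonal.
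\end{notation}

\begin{rem}\label{rem:weyl}
We need the following facts, for which see \cite[1.4, 1.9, 1.12, 3.19]{Hum}. The group $\Weyl(\Phi)$ has the Coxeter presentation, is transitive on positive systems and contains $-1$. The stabiliser of a root $\alpha$ is generated by the reflections along the roots orthogonal to $\alpha$. Every \emph{subsystem}, that is, every intersection of $\Phi$ with a subspace, is conjugate to one spanned by simple roots. In particular, the subsystems of rank~$2$ have type $A_1\times A_1$, $A_2$ or $H_2$, and the angle between two non-proportional roots determines the type of the subsystem they span.
\end{rem}

\begin{lemma}\label{lem:trans}
$\Weyl(\Phi)$ is transitive on $\Phi$, and on the ordered pairs of roots which enclose a given angle other than $90^\circ$.
\end{lemma}
\begin{proof}
All roots are conjugate because the Coxeter diagram is connected and has odd labels. The diagram has at most one edge labelled $5$. Its edges labelled $3$ form a connected graph, and two adjacent ones span a system $A_3$, in which all $A_2$-subsystems are conjugate. Hence $\Weyl(\Phi)$ is transitive on the subsystems of type $A_2$ and on those of type $H_2$. Such a subsystem is a regular $2m$-gon with $m$ odd, so its Weyl group and $-1$ generate its full symmetry group.
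\end{proof}

\begin{definition}
A \emph{decagon} in $H_3$ or $H_4$ is a family $(\alpha_i)_{i\in\Z/10\Z}$ which lists an $H_2$-subsystem in cyclic order. Thus $\alpha_{i+5}=-\alpha_i$ and $\alpha_{i-1}+\alpha_{i+1}=\tau\alpha_i$.
\end{definition}

The next lemma describes the configuration mentioned in the introduction.

\begin{lemma}\label{lem:p}
Let $(\alpha_i)$ be a decagon. Then the following hold:
\begin{enumerate}[(i)]
\item\label{p:table} There is a root $p$ with the inner products
\[ \begin{array}{c|cccccccccc}
i&0&1&2&3&4&5&6&7&8&9\\ \hline
p\cdot\alpha_i&0&\tau^{-1}&1&1&\tau^{-1}&0&-\tau^{-1}&-1&-1&-\tau^{-1}
\end{array} \]
\item\label{p:pent} The orbit $P$ of $p$ under the Weyl group of the decagon is a regular pentagon in an affine plane not containing $0$. Distinct roots in $P$ enclose an angle of $36^\circ$ or $60^\circ$. For each $i$, the map $q\mapsto q\cdot\alpha_i$ is a bijection from $P$ to $\{0,\pm\tau^{-1},\pm1\}$.
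\end{enumerate}
\end{lemma}
\begin{proof}
By~\ref{lem:trans}, we may assume that $\alpha_5=\rho_2$ and $\alpha_9=\rho_3$. Reflecting $\rho_3$ along $\rho_2$ and then along $\rho_1$ gives the root $p\coloneqq\tau\rho_1+\tau\rho_2+\rho_3$. It satisfies $p\cdot\alpha_9=-\tau^{-1}$ and $p\cdot\alpha_0=0$, and the recursion $\alpha_{i+1}=\tau\alpha_i-\alpha_{i-1}$ yields the rest of the table.

Since $\sigma_{\alpha_0}$ fixes $p$, the set $P$ is the orbit of $p$ under the rotation $\alpha_i\mapsto\alpha_{i+2}$. Hence it is a regular pentagon in the plane $p+\R\rho_2+\R\rho_3$. The even columns of the table contain each of the five values once, and so do the odd ones, which gives the bijection. Distinct vertices $q,q'$ are interchanged by some $\sigma_{\alpha_i}$, so $q\cdot q'=2-(q\cdot\alpha_i)^2\in\{\tau,1\}$.
\end{proof}

\section{Root graded groups}\label{sec:rgg}

For non-proportional roots $\alpha,\beta$, let $\rint{\alpha,\beta}\coloneqq\Phi\cap(\R_{>0}\alpha+\R_{>0}\beta)$. Given subgroups $(U_\alpha)_{\alpha\in\Phi}$ of a group and $A\subseteq\Phi$, we write $U_A\coloneqq\gen{U_\alpha\mid\alpha\in A}$. We use the definition of \cite{Wie,BW}.

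\begin{definition}\label{def:rgg}
Non-trivial subgroups $(U_\alpha)_{\alpha\in\Phi}$ which generate a group $G$ form a \emph{$\Phi$-grading} of $G$ if the following hold:
\begin{enumerate}[(i)]
\item\label{ax:comm} $[U_\alpha,U_\beta]\le U_{\rint{\alpha,\beta}}$ whenever $\alpha,\beta$ are not proportional.
\item\label{ax:weyl} Each root $\alpha$ has an \emph{$\alpha$-Weyl element}, that is, an element $w=uvu'$ with $v\in U_\alpha$ and $u,u'\in U_{-\alpha}$ such that $U_\beta^w=U_{\beta^{\sigma_\alpha}}$ for all $\beta\in\Phi$.
\item\label{ax:pos} $U_\Pi\cap U_{-\alpha}=1$ whenever $\Pi$ is a positive system and $\alpha\in\Pi$.
\end{enumerate}
In~\ref{ax:weyl}, we call $v$ a \emph{middle factor} of $w$. The set of all middle factors of $\alpha$-Weyl elements is denoted by $U_\alpha^\sharp$.
\end{definition}

Until the end of this section, $(U_\alpha)_{\alpha\in\Phi}$ is a $\Phi$-grading.

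\begin{rem}\label{rem:basic}
Root groups at angle $36^\circ$, $60^\circ$ or $90^\circ$ commute because the corresponding intervals are empty. In particular, an $\alpha$-Weyl element centralises $U_\beta$ if $\beta$ is orthogonal to $\alpha$. Let $w=uvu'$ be an $\alpha$-Weyl element. Then $w^{-1}$ is an $\alpha$-Weyl element with middle factor $v^{-1}$, and conjugation by $w$ takes $\beta$-Weyl elements to $\beta^{\sigma_\alpha}$-Weyl elements. Moreover, $w=vu'u^w=(u')^{w^{-1}}uv$, so $w$ is a $(-\alpha)$-Weyl element which has both $u$ and $u'$ as middle factors.
\end{rem}

\begin{lemma}\label{lem:unique}
The following hold:
\begin{enumerate}[(i)]
\item\label{un:sep} If a linear form is positive on $A\subseteq\Phi$ and negative on $\alpha\in\Phi$, then $U_A\cap U_\alpha=1$.
\item\label{un:prod} Let $\gamma_1,\dots,\gamma_k$ be consecutive roots of a subsystem of rank~$2$ which lie in an open half-plane. Then each element of $\gen{U_{\gamma_1},\dots,U_{\gamma_k}}$ is uniquely a product $x_1\cdots x_k$ with $x_i\in U_{\gamma_i}$.
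\end{enumerate}
\end{lemma}
\begin{proof}
After a small perturbation, the form in~\ref{un:sep} defines a positive system containing $A$ and $-\alpha$. In~\ref{un:prod}, the group $U_{\gamma_1}$ normalises $\gen{U_{\gamma_2},\dots,U_{\gamma_k}}$ and meets it trivially by~\ref{un:sep}, so we can use induction on $k$.
\end{proof}

\begin{lemma}\label{lem:formula}
Let $\alpha,\beta$ enclose an angle of $108^\circ$ or $120^\circ$, and let $w$ be an $\alpha$-Weyl element with middle factor $v$. Assume that $x\in U_\beta$ centralises $U_{-\alpha}$, which is automatic for $120^\circ$. Then $x^w=[x,v]$.
\end{lemma}
\begin{proof}
The roots $\beta'\coloneqq\beta^{\sigma_\alpha}$ and $\beta$ are neighbours in their subsystem. Hence the intervals $A\coloneqq\rint{\alpha,\beta}\ni\beta'$ and $B\coloneqq\rint{\beta',-\alpha}\ni\beta$ are disjoint and consecutive, and $U_A\cap U_B=1$ by~\ref{lem:unique}. Write $w=uvu'$. As $x^u=x$, we have $x^v=(x^w)^{(u')^{-1}}$, that is,
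\[ [v,x^{-1}]\cdot x=x^w\cdot[x^w,(u')^{-1}]. \]
On each side, the first factor lies in $U_A$ and the second in $U_B$. Thus $[v,x^{-1}]=x^w$, and so $x^v=x^wx=xx^w$.
\end{proof}

\begin{lemma}\label{lem:A2}
If $\alpha,\beta$ enclose an angle of $120^\circ$, then the commutator map $U_\beta\times U_\alpha\to U_{\alpha+\beta}$ is surjective and a homomorphism in each variable. All root groups are abelian.
\end{lemma}
\begin{proof}
Surjectivity holds by~\ref{lem:formula}. Hence $U_{\alpha+\beta}$ is a subgroup of $\gen{U_\alpha,U_\beta}$, and it is central there by~\ref{rem:basic}. This gives the other assertions, since every root has the form $\alpha+\beta$ by~\ref{lem:trans}.
\end{proof}

\section{Foldings}\label{sec:fold}

\begin{notation}
From now on, $\ell\in\{3,4\}$, and $\Delta$ and $\Pi$ are the sets of simple and of positive roots of $H_\ell$. We put
\[ X\coloneqq H_\ell\cup\tau H_\ell,\qquad \Delta_X\coloneqq\Delta\cup\tau\Delta, \]
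and we say that $\alpha$ and $\tau\alpha$ \emph{lie over} $\alpha\in H_\ell$. The $\Z[\tau]$-span $\Lambda$ of $\Delta$ contains $X$ and has the $\Z$-basis $\Delta_X$. For $a,b\in\Lambda$, we define $\ip ab\in\Z$ by $a\cdot b\in\ip ab+\Z\tau$.
\end{notation}

The set $X$ is called $GH_\ell$ in \cite{BW}. The following well-known description (compare \cite{MP}) identifies it with $D_6$ or $E_8$ in the same way as \cite[Section~4]{BW}.

\begin{prop}\label{prop:fold}
With respect to $\ip{\cdot}{\cdot}$, the set $X$ is a root system of type $D_6$ (if $\ell=3$) or $E_8$ (if $\ell=4$) with root lattice $\Lambda$, base $\Delta_X$ and positive system $\Pi\cup\tau\Pi$. Denote its reflections by $\hs_a$. Then $\ip{\alpha}{\tau\alpha}=0$ and $\sigma_\alpha=\hs_\alpha\hs_{\tau\alpha}$ on $\Lambda$ for all $\alpha\in H_\ell$.
\end{prop}
\begin{proof}
Since $\tau^2=1+\tau$, we have $\ip aa=2$ for all $a\in X$, and clearly $\ip{\alpha}{\tau\alpha}=0$. Using also $\tau^3=1+2\tau$, we see that the Gram matrix of $\Delta_X$ is the Cartan matrix of the path
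\[ \rho_0,\ \rho_1,\ \rho_2,\ \tau\rho_3,\ \tau\rho_2,\ \tau\rho_1,\ \tau\rho_0 \]
with $\rho_3$ attached to $\tau\rho_2$, where the two ends are omitted if $\ell=3$. So $\Lambda$ is a root lattice of type $D_6$ or $E_8$. Its roots are the $60$ or $240$ vectors with $\ip aa=2$, and by counting these are the elements of $X$. The positive ones lie in $\Pi\cup\tau\Pi$ and hence exhaust this set. Finally, if $b\cdot\alpha=m+n\tau$ with $m,n\in\Z$, then $\ip b\alpha=m$ and $\ip{b}{\tau\alpha}=n$, so both maps send $b$ to $b-m\alpha-n\tau\alpha$.
\end{proof}

\begin{definition}
For a family of subgroups $(V_a)_{a\in X}$, we put $V_c\coloneqq1$ if $c\in\Lambda\setminus X$. Axiom~\ref{def:rgg}~\ref{ax:comm} for an $X$-grading then reads $[V_a,V_b]\le V_{a+b}$ for $a\neq\pm b$. The \emph{folding} of an $X$-grading $(V_a)_{a\in X}$ is the family $(V_\alpha V_{\tau\alpha})_{\alpha\in H_\ell}$.
\end{definition}

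\begin{notation}\label{not:chev}
We fix an arbitrary Chevalley basis of type $X$ and recall the following from \cite[Chapter~3]{Ste} and \cite{VP}. For a commutative ring $\ring$, the elementary Chevalley group $\Chev(X,\ring)$ is generated by the images of injective homomorphisms $y_a$ defined on $(\ring,+)$, for $a\in X$. The images of $y_a$ and $y_b$ commute if $a+b\notin X\cup\{0\}$. Further,
\begin{align}
[y_a(r),y_b(s)]&=y_{a+b}(N_{a,b}\,rs)&&\text{if }a+b\in X,\label{eq:chev}\\
y_a(r)^{n_d}&=y_{a^{\hs_d}}(\eta_{a,d}\,r)&&\text{for }n_d\coloneqq y_{-d}(-1)y_d(1)y_{-d}(-1),\label{eq:eta}
\end{align}
with signs $N_{a,b}=-N_{b,a}$ and $\eta_{a,d}$ which do not depend on $\ring$. The groups $y_a(\Z)$ form an $X$-grading of $\Chev(X,\Z)$, because opposite positive systems act by upper and lower unitriangular matrices.

For $\alpha\in H_\ell$, put $\tth_\alpha(r,s)\coloneqq y_\alpha(r)y_{\tau\alpha}(s)$. For non-proportional $\alpha,\beta\in H_\ell$ and $m,m'\in\ring\times\ring$, collecting terms by means of the commutator relations above gives a formula
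\begin{equation}\label{eq:psi}
[\tth_\alpha(m),\tth_\beta(m')]=\prod_{\gamma\in\rint{\alpha,\beta}}\tth_\gamma\bigl(\psi_{\alpha,\beta}^\gamma(m,m')\bigr),
\end{equation}
where the product is ordered from $\alpha$ to $\beta$. For $\rho\in\Delta$, two applications of~\eqref{eq:eta} give signs $\ep_{\alpha,\rho},\bar\ep_{\alpha,\rho}$ such that conjugation by $n_\rho n_{\tau\rho}$ takes $\tth_\alpha(r,s)$ to $\tth_{\alpha^{\sigma_\rho}}(\ep_{\alpha,\rho}r,\bar\ep_{\alpha,\rho}s)$.
\end{notation}

\begin{definition}\label{def:coord}
Let $(U_\alpha)_{\alpha\in H_\ell}$ be an $H_\ell$-grading and let $w_\rho$ be a $\rho$-Weyl element for each $\rho\in\Delta$. Isomorphisms $\theta_\alpha\colon(\ring\times\ring,+)\to U_\alpha$ form a \emph{standard coordinatisation with respect to $(w_\rho)_{\rho\in\Delta}$} if the following hold:
\begin{enumerate}[(i)]
\item\label{co:w} $w_\rho=\theta_{-\rho}(-1,-1)\theta_\rho(1,1)\theta_{-\rho}(-1,-1)$ for all $\rho\in\Delta$.
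\item\label{co:par} $\theta_\alpha(r,s)^{w_\rho}=\theta_{\alpha^{\sigma_\rho}}(\ep_{\alpha,\rho}r,\bar\ep_{\alpha,\rho}s)$ for all $\alpha\in H_\ell$, $\rho\in\Delta$ and $r,s\in\ring$.
\item\label{co:comm} All formulas~\eqref{eq:psi} hold with $\theta$ in place of $\tth$.
\end{enumerate}
\end{definition}

The definition in \cite[Section~6]{BW} is the case of one particular Chevalley basis, for which the maps $\psi$ and the signs $\ep,\bar\ep$ are tabulated there. We treat all Chevalley bases at once and never need these values. The following example is only an illustration.

\begin{example}
Take the decagon with $\alpha_0=\rho_2$ and $\alpha_4=\rho_3$. The roots over it form a system $A_4$, and in \cite{BW} their root elements multiply like elementary $5\times5$ matrices. The pairs $(\alpha_i,\tau\alpha_i)$ for $i=0,\dots,4$ have the positions $(12,34)$, $(35,14)$, $(24,15)$, $(13,25)$, $(45,23)$. Multiplying matrices, one finds the longest of the formulas~\eqref{eq:psi}:
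\[ [\tth_{\alpha_0}(r,s),\tth_{\alpha_4}(t,u)]=\tth_{\alpha_1}(st,rsu)\,\tth_{\alpha_2}(-su,rstu)\,\tth_{\alpha_3}(ru,-stu). \]
\end{example}

\section{The splitting of root groups in \texorpdfstring{$H_\ell$}{H\_l}-graded groups}\label{sec:split}

\begin{notation}\label{not:split}
In this section and the next, $(U_\alpha)_{\alpha\in H_\ell}$ is an $H_\ell$-grading of a group $G$. Further, $(\alpha_i)$ is an arbitrary decagon and $p$, $P$ are as in~\ref{lem:p}. In subscripts we abbreviate $\alpha_i$ to $i$. As the decagon is arbitrary, the indices in any statement about it may be shifted or reversed.
\end{notation}

The aim of this section is the decomposition in~\ref{prop:split}. Its factors are the following two centralisers.

\begin{definition}\label{def:SL}
For $\alpha\in H_\ell$, the \emph{long part} and the \emph{short part} of $U_\alpha$ are
\begin{align*}
L_\alpha&\coloneqq C_{U_\alpha}(U_\gamma)\quad\text{where $\gamma$ is a root at angle $72^\circ$ from $\alpha$,}\\
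S_\alpha&\coloneqq C_{U_\alpha}(L_\beta)\quad\text{where $\beta$ is a root at angle $120^\circ$ from $\alpha$.}
\end{align*}
\end{definition}

\begin{lemma}\label{lem:canon}
These groups do not depend on the choice of $\gamma$ and $\beta$. Any $\delta$-Weyl element conjugates $L_\alpha$ to $L_{\alpha^{\sigma_\delta}}$ and $S_\alpha$ to $S_{\alpha^{\sigma_\delta}}$.
\end{lemma}
\begin{proof}
Let $\gamma'$ be a second choice. By~\ref{lem:trans} and~\ref{rem:weyl}, some product of reflections along roots orthogonal to $\alpha$ takes $\gamma$ to $\gamma'$. A corresponding product of Weyl elements centralises $U_\alpha$ and conjugates $U_\gamma$ to $U_{\gamma'}$. Hence $L_\alpha$ is well defined, and it follows that Weyl elements permute the long parts as claimed. Now the same argument applies to the short parts.
\end{proof}

In view of~\ref{lem:trans} and~\ref{lem:canon}, an assertion about these groups for one root, or for two roots at a given angle other than $90^\circ$, need only be checked in one instance.

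\begin{lemma}\label{lem:intoL}
We have $[U_0,U_2]\le L_1$ and $[U_0,U_3]\le L_1L_2$.
\end{lemma}
\begin{proof}
By the table in~\ref{lem:p}, the group $U_p$ centralises $U_0$, $U_2$ and $U_3$, while $p$ is at angle $72^\circ$ from $\alpha_1$. Therefore $U_1\cap\gen{U_0,U_2,U_3}\le L_1$. This gives the first assertion. If $z_1z_2\in[U_0,U_3]$ with $z_i\in U_i$, it also gives $z_1\in L_1$, and reversing the decagon gives $z_2\in L_2$.
\end{proof}

\begin{lemma}\label{lem:L}
Let $\alpha,\beta$ enclose an angle of $108^\circ$ or $120^\circ$ and put $\beta'\coloneqq\beta^{\sigma_\alpha}$. Then the following hold:
\begin{enumerate}[(i)]
\item\label{L:iso} For $v\in U_\alpha^\sharp$, the map $x\mapsto[x,v]$ is an isomorphism $L_\beta\to L_{\beta'}$. In particular, no non-trivial element of $L_\beta$ commutes with $v$.
\item\label{L:comm} $[L_\beta,U_\alpha]\le L_{\beta'}$.
\item\label{L:zero} If the angle is $108^\circ$, then $[L_\alpha,L_\beta]=1$.
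\end{enumerate}
\end{lemma}
\begin{proof}
The angle between $\beta$ and $-\alpha$ is $72^\circ$ or $60^\circ$, so $L_\beta$ centralises $U_{-\alpha}$. By~\ref{lem:formula}, the map in~\ref{L:iso} is thus conjugation by an $\alpha$-Weyl element, which proves~\ref{L:iso}.

For the angle $120^\circ$, take $(\alpha,\beta)=(p,\alpha_8)$. The group $U_0$ centralises $U_p$ and $L_8$, and hence also $[L_8,U_p]\le U_{p+\alpha_8}$. Since $(p+\alpha_8)\cdot\alpha_0=\tau^{-1}$, this proves~\ref{L:comm}.

For the angle $108^\circ$, take $(\alpha,\beta)=(\alpha_4,\alpha_1)$, so that $\beta'=\alpha_2$. The centre of $U_0U_1U_2U_3$ contains $L_1L_2$ and is normalised by $U_4$, so it contains $[L_1,U_4]$. By~\ref{lem:intoL}, an element of $[L_1,U_4]$ has the form $z_2z_3$ with $z_i\in L_i$. Then $z_3$ lies in this centre as well. In particular it centralises $U_0$, so $z_3=1$ by~\ref{L:iso}. This proves~\ref{L:comm}. Applying~\ref{L:comm} to both orders of the pair, we obtain $[L_1,L_4]\le L_2\cap L_3=1$.
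\end{proof}

\begin{prop}\label{prop:split}
We have $U_\alpha=S_\alpha\times L_\alpha$ for all $\alpha\in H_\ell$.
\end{prop}
\begin{proof}
Recall that $U_\alpha$ is abelian. We first show that $K\coloneqq S_p\cap L_p$ is trivial. The group $[U_7,U_9]\le L_8$ centralises $K$ because $p\cdot\alpha_8=-1$. The group $[K,U_7]\le U_{p+\alpha_7}$ centralises $U_9$ because $(p+\alpha_7)\cdot\alpha_9=0$. By the three subgroups lemma, $[K,U_9]$ centralises $U_7$. On the other hand, \ref{lem:L}~\ref{L:comm} gives $[K,U_9]\le L_q$ for $q\coloneqq p+\tau^{-1}\alpha_9$, and
\[ q\cdot\alpha_7=-1+\tau^{-2}=-\tau^{-1}. \]
Hence~\ref{lem:L}~\ref{L:iso} yields first $[K,U_9]=1$ and then $K=1$.

We now show that $U_7=S_7L_7$. Let $x\in U_7$ and choose $v\in U_0^\sharp$. Then $[x,v]\in L_8L_9$ by~\ref{lem:intoL}. For $l\in L_7$ we have $[xl,v]=[x,v][l,v]$, and $[l,v]$ ranges over $L_8$ by~\ref{lem:L}~\ref{L:iso}. After multiplying $x$ by an element of $L_7$, we may therefore assume that $z\coloneqq[x,v]\in L_9$. We claim that then $x\in S_7$. Let $m\in L_p$. It commutes with $v$ because $p\cdot\alpha_0=0$, and with $z$ by~\ref{lem:L}~\ref{L:zero}. Since $x^v=xz=zx$, we get
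\[ [m,x]^v=[m,zx]=[m,x]. \]
But $[m,x]\in L_{p+\alpha_7}$ by~\ref{lem:L}~\ref{L:comm}, and $(p+\alpha_7)\cdot\alpha_0=-\tau^{-1}$. So $[m,x]=1$ by~\ref{lem:L}~\ref{L:iso}. Thus $x$ centralises $L_p$, which means that $x\in S_7$.
\end{proof}

\begin{lemma}\label{lem:S}
Let $\alpha,\beta$ enclose an angle of $120^\circ$. Then $[S_\alpha,L_{-\alpha}]=1$ and $[S_\alpha,S_\beta]\le S_{\alpha+\beta}$.
\end{lemma}
\begin{proof}
Put $\gamma\coloneqq-\alpha-\beta$. By~\ref{lem:L} and~\ref{prop:split}, we have $L_{-\alpha}=[L_\beta,S_\gamma L_\gamma]=[L_\beta,L_\gamma]$. Since $S_\alpha$ centralises $L_\beta$ and $L_\gamma$, it centralises $L_{-\alpha}$. The root $-\alpha$ is at angle $60^\circ$ from $\beta$, so $L_{-\alpha}$ also centralises $S_\beta$ and hence $[S_\alpha,S_\beta]\le U_{\alpha+\beta}$. As $-\alpha$ is at angle $120^\circ$ from $\alpha+\beta$, this is the second assertion.
\end{proof}

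\section{Unfolding \texorpdfstring{$H_\ell$}{H\_l}-gradings}\label{sec:unfold}

\begin{notation}\label{not:V}
We keep~\ref{not:split} and define $V_\alpha\coloneqq S_\alpha$ and $V_{\tau\alpha}\coloneqq L_\alpha$ for $\alpha\in H_\ell$. Further, we put $M\coloneqq\gen{L_q\mid q\in P}$.
\end{notation}

We show that $(V_a)_{a\in X}$ is an $X$-grading. By~\ref{lem:p}~\ref{p:pent}, the five groups $L_q$ commute with each other, and each vertex of $P$ is separated from the other four by a linear form. Hence $M$ is their direct product by~\ref{lem:unique}~\ref{un:sep}. We write endomorphisms of the abelian group $M$ as $5\times5$ matrices whose entry at $(q,q')$ is a homomorphism $L_q\to L_{q'}$. For $q\ne q'$, a matrix is \emph{elementary at $(q,q')$} if it agrees with the identity at all other positions.

\begin{lemma}\label{lem:module}
Let $a\in X$ lie over a root $\alpha_i$ of the decagon. Then $V_a$ normalises $M$ and acts faithfully on it. Its elements act by matrices which are elementary at one position $(q,q')$, and $q'-q=\tau^{-1}a$.
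\end{lemma}
\begin{proof}
We go through the five roots $q\in P$ using~\ref{lem:p}~\ref{p:pent}, \ref{def:SL} and~\ref{lem:L}.
\begin{itemize}
\item If $q\cdot\alpha_i\in\{0,\tau^{-1},1\}$, then $U_i$ centralises $L_q$.
\item If $q\cdot\alpha_i=-\tau^{-1}$, then $L_i$ centralises $L_q$ and $[L_q,S_i]\le L_{q+\tau^{-1}\alpha_i}$.
\item If $q\cdot\alpha_i=-1$, then $S_i$ centralises $L_q$ and $[L_q,L_i]\le L_{q+\alpha_i}$.
\end{itemize}
In the last two cases the new index is the reflection of $q$ along $\alpha_i$, so it lies in $P$. Only faithfulness remains. If $x\in L_i$ centralises $M$, then it centralises the group $L_q$ of the third case, so $x\in S_i\cap L_i=1$. If $x\in S_i$ centralises $M$, then so does $[x,U_{i+2}]\subseteq L_{i+1}$. Hence $[x,U_{i+2}]=1$ by what we have just shown, and again $x\in S_i\cap L_i=1$.
\end{proof}

\begin{prop}\label{prop:comm}
We have $[V_a,V_b]\le V_{a+b}$ for all $a,b\in X$ with $a\ne-b$.
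\end{prop}
\begin{proof}
Let $a,b$ lie over $\alpha,\beta$. If the angle between $\alpha$ and $\beta$ is $0^\circ$, $60^\circ$ or $90^\circ$, then $U_\alpha$ and $U_\beta$ commute. The angles $120^\circ$ and $180^\circ$ are covered by~\ref{def:SL}, \ref{lem:L}~\ref{L:comm} and~\ref{lem:S}. In all other cases, $\alpha$ and $\beta$ are non-proportional roots of a decagon, and we use the group $M$ of this decagon.

Let $x\in V_a$ and $y\in V_b$. By~\ref{lem:unique} and~\ref{prop:split}, we can write $[x,y]=\prod_cz_c$ with $z_c\in V_c$, where $c$ runs once through the elements of $X$ over $\rint{\alpha,\beta}$. Order $P$ by a generic linear form which is positive on $\alpha$ and $\beta$. By~\ref{lem:module}, the $z_c$ act by elementary matrices at pairwise distinct positions above the diagonal. The element $[x,y]$ acts as the commutator of two upper triangular elementary matrices. So it acts trivially, or by an elementary matrix at a position $(q,q')$ with $q'-q=\tau^{-1}(a+b)$.

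A product of elementary matrices, one for each position above the diagonal and in any fixed order, determines its factors. Indeed, each entry of the product is the entry of the corresponding factor plus terms involving only positions closer to the diagonal. Therefore $z_c$ acts trivially for $c\neq a+b$, and $z_c=1$ by faithfulness.
\end{proof}

\begin{lemma}\label{lem:weyl}
Let $\alpha\in H_\ell$. Every $\alpha$-Weyl element $w$ is a product $\hw_\alpha\hw_{\tau\alpha}$, where $\hw_a$ is an $a$-Weyl element for the family $(V_b)_{b\in X}$.
\end{lemma}
\begin{proof}
The groups $\gen{V_\alpha,V_{-\alpha}}$ and $\gen{V_{\tau\alpha},V_{-\tau\alpha}}$ commute by~\ref{prop:comm}. Splitting the three factors of $w$, we obtain $w=\hw_\alpha\hw_{\tau\alpha}$ with commuting elements $\hw_a\in V_{-a}V_aV_{-a}$. Let $\{a,\bar a\}=\{\alpha,\tau\alpha\}$ and $b\in X$, and put $b'\coloneqq b^{\hs_a}$ and $b''\coloneqq(b')^{\hs_{\bar a}}$. Then $V_b^w=V_{b''}$ by~\ref{prop:fold} and~\ref{lem:canon}. It suffices to show that $V_b^{\hw_a}\le V_{b'}$, because the same statement for $w^{-1}$ and $b'$ is the reverse inclusion.

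If $\ip ba=0$, then $\hw_a$ centralises $V_b=V_{b'}$. If $\ip{b}{\bar a}=0$, then $\hw_{\bar a}$ centralises $V_b$, so $V_b^{\hw_a}=V_{b''}=V_{b'}$. Otherwise $b\notin\R\alpha$, the $a$-string through $b$ is $\{b,b'\}$ and the $\bar a$-string through $b'$ is $\{b',b''\}$. By~\ref{prop:comm}, $V_bV_{b'}$ and $V_{b'}V_{b''}$ are then abelian groups which are normalised by $\hw_a$ and $\hw_{\bar a}$, respectively. Thus
\[ V_b^{\hw_a}=V_{b''}^{\hw_{\bar a}^{-1}}\le V_bV_{b'}\cap V_{b'}V_{b''}. \]
The points $b,b',b''$ are distinct and lie on the line $b+\R\alpha$, so they lie over three distinct roots in an open half-plane. By~\ref{lem:unique}~\ref{un:prod}, the intersection is $V_{b'}$.
\end{proof}

\begin{theorem}\label{thm:unfold}
Let $\ell\in\{3,4\}$. Every $H_\ell$-grading $(U_\alpha)_{\alpha\in H_\ell}$ of a group $G$ is the folding of a grading of $G$ of type $D_6$ (if $\ell=3$) or $E_8$ (if $\ell=4$), namely of the family $(V_a)_{a\in X}$ from~\ref{not:V}.
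\end{theorem}
\begin{proof}
We have $U_\alpha=V_\alpha V_{\tau\alpha}$ by~\ref{prop:split}, so the $V_a$ generate $G$. They satisfy Axioms~\ref{def:rgg}~\ref{ax:comm} and~\ref{ax:weyl} by~\ref{prop:comm} and~\ref{lem:weyl}. In particular they are all conjugate, and hence non-trivial. Axiom~\ref{ax:pos} for the positive system $\Pi\cup\tau\Pi$ is inherited from $(U_\alpha)$, and conjugation by Weyl elements gives it for all other positive systems of $X$.
\end{proof}

\begin{rem}
By~\ref{lem:L}~\ref{L:iso} and~\ref{L:zero}, the non-trivial group $L_\alpha$ is disjoint from $U_\alpha^\sharp$. Thus $U_\alpha^\sharp\ne U_\alpha\setminus\{1\}$, and we recover Tits' theorem that RGD-systems of type $H_3$ or $H_4$ do not exist \cite{Tits77}. See \cite{Bus} for a recent geometric proof of the corresponding statement about buildings.
\end{rem}

\section{The coordinatisation theorem}\label{sec:coord}

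\begin{notation}
In~\ref{lem:ADE} and~\ref{prop:ADE}, $(V_a)_{a\in X}$ is an arbitrary $X$-grading of a group $G$. We apply Section~\ref{sec:rgg} with $\Phi=X$, where the angle $120^\circ$ means $\ip ab=-1$.
\end{notation}

It remains to coordinatise a simply-laced grading. The next two results are known \cite[Chapter~5]{Wie}. To avoid computing signs, we run each argument in $G$ and in $\Chev(X,\Z)$ simultaneously.

\begin{lemma}\label{lem:ADE}
Let $w=uvu'$ be a $d$-Weyl element and let $a\in X$. Then the following hold:
\begin{enumerate}[(i)]
\item\label{ADE:sq} $w^2$ inverts $V_a$ if $\ip ad$ is odd, and centralises $V_a$ otherwise.
\item\label{ADE:un} We have $u=u'$, and $w$ is the only $d$-Weyl element with middle factor $v$.
\item\label{ADE:br} Let $\bar w$ be an $a$-Weyl element. Then $w\bar w=\bar ww$ if $\ip ad=0$, and $w\bar ww=\bar ww\bar w$ if $\ip ad=-1$.
\end{enumerate}
\end{lemma}
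\begin{proof}
We use~\ref{rem:basic}, \ref{lem:formula} and~\ref{lem:A2} throughout. The assertions for $\ip ad=0$ are clear. If $\ip ad=-1$ and $x\in V_a$, then $x^{w^{-1}}=[x,v^{-1}]=(x^w)^{-1}$, so $w^2$ inverts $V_a$. The same holds for $\ip ad=1$ because $w$ is a $(-d)$-Weyl element. Each element of $V_{\pm d}$ is a commutator of two root elements of these kinds and is therefore fixed by $w^2$. This proves~\ref{ADE:sq}.

Now let $\ip ad=-1$. Fix $z\in V_{a+d}^\sharp$ and let $x$ be the unique element of $V_a$ with $z=[x,v]=x^w$. Viewing $w$ as a $(-d)$-Weyl element, we obtain $[z,u]=[z,u']=z^w=x^{-1}$. The map $[\,\cdot\,,z]$ is injective on $V_{-d}$, so $u=u'$ and this element is determined by $v$. This proves~\ref{ADE:un}.

Finally, let $\bar v$ be a middle factor of $\bar w$. Then $w^{-1}\bar ww$ and $\bar ww\bar w^{-1}$ are $(a+d)$-Weyl elements with the middle factors $[\bar v,v]$ and $[v,\bar v^{-1}]=[\bar v,v]$. They are equal by~\ref{ADE:un}, which proves~\ref{ADE:br}.
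\end{proof}

\begin{prop}\label{prop:ADE}
Let $\hw_d$ be a $d$-Weyl element for each $d\in\Delta_X$. Then there are a commutative ring $\ring$ and isomorphisms $x_a\colon(\ring,+)\to V_a$ such that, for all $a,b\in X$, $d\in\Delta_X$ and $r,s\in\ring$, the following hold:
\begin{enumerate}[(i)]
\item\label{x:w} $\hw_d=x_{-d}(-1)x_d(1)x_{-d}(-1)$.
\item\label{x:par} $x_a(r)^{\hw_d}=x_{a^{\hs_d}}(\eta_{a,d}\,r)$.
\item\label{x:comm} $[x_a(r),x_b(s)]=x_{a+b}(N_{a,b}\,rs)$ if $a+b\in X$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $G_0\coloneqq\Chev(X,\Z)$, and let $\Gamma\le G\times G_0$ be generated by the pairs $g_d\coloneqq(\hw_d,n_d)$ for $d\in\Delta_X$. It acts on $G$ and on $G_0$ by conjugation, and it permutes the root groups of both through an epimorphism $\Gamma\to\Weyl(X)$ with $g_d\mapsto\hs_d$. The $g_d$ satisfy the braid relations by~\ref{lem:ADE}~\ref{ADE:br}. By the Coxeter presentation, the kernel is thus generated by the conjugates of the $g_d^2$. Each conjugate of a generator $g_d$ is a pair of $b$-Weyl elements for some root $b$, and every $b$ occurs. By~\ref{rem:weyl}, the stabiliser in $\Gamma$ of a root $a$ is therefore generated by squares of such pairs and by such pairs with $\ip ab=0$. By~\ref{lem:ADE}~\ref{ADE:sq} and~\ref{rem:basic}, each element of this stabiliser either centralises both $V_a$ and $y_a(\Z)$ or inverts both.

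Fix a root $a_0$ and an isomorphism $x\colon(\ring,+)\to V_{a_0}$ from an additively written group $\ring$. For $a\in X$, choose $g\in\Gamma$ and $\ep=\pm1$ with $y_{a_0}(1)^g=y_a(\ep)$, and put $x_a(r)\coloneqq x(\ep r)^g$. By the previous paragraph, this does not depend on $g$. Consequently, for all $g\in\Gamma$ and $\ep=\pm1$,
\begin{equation}\label{eq:equiv}
y_a(1)^g=y_b(\ep)\quad\text{implies}\quad x_a(r)^g=x_b(\ep r)\text{ for all }r\in\ring.
\end{equation}
In particular,~\ref{x:par} holds.

For each pair $(a,b)$ with $a+b\in X$, the formula in~\ref{x:comm} defines a multiplication on $\ring$, which is biadditive by~\ref{lem:A2}. Conjugate this formula and~\eqref{eq:chev} by an element of $\Gamma$. By~\eqref{eq:equiv}, the same signs appear in both, so conjugate pairs define the same multiplication. By~\ref{lem:trans}, the multiplication is thus independent of $(a,b)$. Comparing $(a,b)$ with $(b,a)$ shows that it is commutative.

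Let $a,b,c$ be a path in the Dynkin diagram and let $f\in V_a$, $h\in V_b$, $k\in V_c$. Since $V_a$ commutes with $V_c$, and $V_{a+b}$ commutes with $V_{b+c}$ and $V_{a+b+c}$, we have
\[ [f,h]^k=\bigl[f,h[h,k]\bigr]=[f,h]\,\bigl[f,[h,k]\bigr]. \]
In other words, $[[f,h],k]=[f,[h,k]]$. In $G_0$, this gives $N_{a,b}N_{a+b,c}=N_{b,c}N_{a,b+c}$. In $G$, it then says that $\ring$ is associative.

Finally, $\hw_d=x_{-d}(e')x_d(e)x_{-d}(e')$ for some $e,e'\in\ring$ by~\ref{lem:ADE}~\ref{ADE:un}. Choose $a$ with $\ip ad=-1$. By~\ref{lem:formula},
\[ y_a(1)^{n_d}=y_{a+d}(N_{a,d})\quad\text{and}\quad x_a(r)^{\hw_d}=x_{a+d}(N_{a,d}\,re). \]
Hence $re=r$ for all $r\in\ring$ by~\eqref{eq:equiv}, so $e$ is an identity element. The same argument for $-d$, with the middle factors $y_{-d}(-1)$ and $x_{-d}(e')$, gives $re'=-r$. This proves~\ref{x:w}.
\end{proof}

The main theorem of \cite{BW} now follows.

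\begin{theorem}\label{thm:coord}
Let $\ell\in\{3,4\}$, let $(U_\alpha)_{\alpha\in H_\ell}$ be an $H_\ell$-grading of a group $G$, and let $w_\rho$ be any $\rho$-Weyl element for each $\rho\in\Delta$. Then, for some commutative ring $\ring$, the group $G$ has a standard coordinatisation by $\ring\times\ring$ with respect to $(w_\rho)_{\rho\in\Delta}$.
\end{theorem}
\begin{proof}
Let $(V_a)_{a\in X}$ be the $X$-grading from~\ref{thm:unfold} and write $w_\rho=\hw_\rho\hw_{\tau\rho}$ as in~\ref{lem:weyl}. Apply~\ref{prop:ADE} to $(\hw_d)_{d\in\Delta_X}$ and put
\[ \theta_\alpha(r,s)\coloneqq x_\alpha(r)x_{\tau\alpha}(s). \]
This is an isomorphism $\ring\times\ring\to U_\alpha$ by~\ref{prop:split}. Property~\ref{def:coord}~\ref{co:w} follows from~\ref{prop:ADE}~\ref{x:w} because $V_{\pm\rho}$ commutes with $V_{\pm\tau\rho}$. The signs $\ep,\bar\ep$ and the formulas~\eqref{eq:psi} were obtained in~\ref{not:chev} from~\eqref{eq:eta}, the additivity of the $y_a$ and their commutator relations. By~\ref{prop:comm} and~\ref{prop:ADE}, the $x_a$ and $\hw_d$ satisfy the same relations. Hence~\ref{def:coord}~\ref{co:par} and~\ref{co:comm} hold as well.
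\end{proof}

\end{document}
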